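# Second-order post-Minkowskian dynamics in anti-de Sitter space of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the gravitational potential between two point masses in $D$-dimensional anti-de Sitter space through order $G^2$, exactly in the masses, the velocity and the curvature radius. The known $D$-dimensional 2PM result, including its box term, is recovered at infinite radius. The derivation rests on a property that we establish to all orders in $G$: in terms of two invariants built from the energy and angular momentum, the potential is polynomial in the masses. Our formulae describe the complete dynamics for eccentric orbits in even $D$ and for circular orbits in every $D\ge4$. For eccentric orbits in odd $D$, some graviton modes resonate with the binary, and we obtain the non-resonant part. In $D=3$ we also evaluate the resonant part and find agreement with the exact solution.

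## 1 Introduction

Gravitational-wave astronomy has made the relativistic two-body problem a precision subject. One of its main tools is the post-Minkowskian (PM) expansion, which is perturbative in Newton's constant $G$ but exact in the velocity. In four flat dimensions the second order goes back to Westpfahl [1], and calculations have since reached the fifth [2].

For general $D$, the 2PM angle was found in Ref. [3]. Cristofoli, Damgaard, Di Vecchia and Heissenberg [4] derived the corresponding potential and showed that box diagrams contribute to it for $D>4$. A $D$-dimensional integrand for the next order is given in Ref. [5].

All these results assume a vanishing cosmological constant. Much less is known in anti-de Sitter space (AdS), although two-body energies there give the anomalous dimensions of double-twist operators in the dual conformal theory. Results exist for single-graviton exchange [6], for loops with particular light operators [7], for the Newtonian limit [8], for a test body [9], and for $D=3$ [10].

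The work closest to ours is by Loganayagam and Wadhwa. They treat scalar exchange through second post-Newtonian order [11]. To the same order they fix the single-exchange Hamiltonian for any spin, including the graviton, and note that multiple exchange requires new input [12]. To our knowledge, the order $G^2$ for comparable masses at relativistic speeds has not been obtained in AdS for any $D\geq4$.

Here we obtain it, and thereby remove the assumption of flatness from the result of Ref. [4]. In flat space, the energy map of Buonanno and Damour [13] and the polynomial mass dependence of the deflection [14] imply that geodesics determine the 2PM dynamics. We derive the AdS version of this statement.

The flat-space argument does not carry over directly. The bodies never separate, and every free orbit is periodic, so perturbation theory involves division by frequency shifts that are themselves proportional to the masses. The statement is in fact false for the complete dynamics in $D=3$. We handle the degeneracy by reducing the action to the manifold of free periodic orbits, as in Ref. [15], and then changing variables in the manner of Ref. [16].

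Section 2 defines the potential and collects the results. Section 3 establishes the mass dependence to all orders, and Section 4 extracts the 2PM potential. Section 5 gives the deflection angle and two independent checks, and Section 6 lists simple special cases. The integrals and sums are evaluated in two appendices.

## 2 Two massive bodies in $D$-dimensional anti-de Sitter space

We consider Einstein gravity with reflecting (Dirichlet) boundary conditions around

$$ds^2=-(1+r^2)\,dt^2+\frac{dr^2}{1+r^2}+r^2d\Omega_{D-2}^2 ,$$

with the curvature radius $L$ set to one. As usual in the PM literature, the bodies are spinless point masses, the theory is dimensionally regularized, and series in $G$ are formal. The mass $m_a$ is the energy of body $a$ when it is alone and at rest. We write

$$M=m_1+m_2,\qquad \mu=\frac{m_1m_2}{M},\qquad k=D-3,\qquad \alpha=\frac{8\,\Gamma(\frac k2+1)}{(k+1)\,\pi^{k/2}}\,GM. \tag{2.1}$$

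Two timelike geodesics are two planes in the embedding space $\mathbb R^{2,D-1}$, so they lie in a common AdS$_3$. The transverse $O(D-3)$ symmetry keeps the interacting motion there.

The remaining isometry algebra is $\mathfrak{so}(2,2)=\mathfrak{sl}_2^+\oplus\mathfrak{sl}_2^-$. Each summand is a three-dimensional Minkowski space, whose product we take to be positive on timelike vectors. A free body carries the charge $m_an_a$, where $n_a=(n_a^+,n_a^-)$ is a pair of unit future-directed vectors labelling its geodesic. The total charge $Q$ satisfies $|Q^\pm|=E\pm J$, where $E$ and $J>0$ are the center-of-mass energy and angular momentum.

We define

$$\sigma_\pm=\frac{(E\pm J)^2-m_1^2-m_2^2}{2m_1m_2},\qquad e=\frac{\sigma_++\sigma_-}{2},\qquad j=\frac{\sigma_+-\sigma_-}{2}=\frac{EJ}{m_1m_2}. \tag{2.2}$$

For free bodies $\sigma_\pm=n_1^\pm\cdot n_2^\pm$, and $\sigma_-=1$ corresponds to circular motion. We keep the definition (2.2) when the bodies interact.

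Let $z$ be the isometry $(t,\varphi)\to(t+\pi,\varphi+\pi)$. It acts as $-1$ on $\mathbb R^{2,2}$, so it is central and preserves each geodesic. After one radial period $T$, during which the azimuth advances by $\Phi$, an interacting solution is mapped to itself by

$$g=\exp(T\partial_t+\Phi\,\partial_\varphi)=z\,\exp\xi,\qquad \xi=O(G).$$

Let $S$ be the action on a fundamental domain of $g$, with its vacuum value subtracted. The radial action $I$ and the potential $V$ are defined by

$$2\pi I=S+ET-J\Phi,\qquad E=M+J+2I+V(E,J). \tag{2.3}$$

Thus $V$ is the gauge-invariant interaction energy in action variables. In the dual theory it is the classical limit of the anomalous dimension.

Let $\langle\xi,Q\rangle=E(T-\pi)-J(\Phi-\pi)$ denote the charge associated with $\xi$, and put $F=-S-\pi M$. The Hamilton–Jacobi relation and Eq. (2.3) then read

$$Q=\frac{\partial F}{\partial\xi},\qquad \pi V=F-\langle\xi,Q\rangle. \tag{2.4}$$

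Our results apply in three cases:

- **(a)** Eccentric orbits in even $D\ge4$, in the complete theory.
- **(b)** Circular orbits in any $D\ge4$, in the complete theory.
- **(c)** Eccentric orbits in odd $D\geq3$, with the resonant modes omitted as specified in Eq. (3.3).

In each case, to all orders in $G$,

$$\boxed{V=Gm_1m_2\,W(\sigma_+,\sigma_-;Gm_1,Gm_2)} \tag{2.5}$$

where $W$ is a symmetric power series in $Gm_1$ and $Gm_2$ whose coefficients depend only on $\sigma_\pm$ and $D$. In case (b) the argument $\sigma_-$ is not needed.

Through 2PM order,

$$\boxed{V=\mu\left[\alpha\,w_1(e,j)+\alpha^2w_2(e,j)\right]+O(G^3).} \tag{2.6}$$

To write the two functions, let

$$P(x)=-j^2+(e^2-1-j^2)\,x-x^2=(x_+-x)(x-x_-),$$

and let $Y(x)=\sqrt{-P(x)}$ with $Y(0)=j$. Then

$$w_1=-\frac1{2\pi}\int_{x_-}^{x_+}\frac{(e^2x+P)\,dx}{x^{k/2+1}(1+x)^2\sqrt P}, \tag{2.7}$$

$$w_2=\frac18\,[x^k]\,\frac{3Y^4-6e^2xY^2-e^4x^2}{(1+x)^3\,Y^3}-(-1)^k\,\frac{(2k+1)(2k+3)}{8}\,e. \tag{2.8}$$

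Here $[x^k]$ denotes a Taylor coefficient at $x=0$. The order $G^2$ is therefore a rational function of $E$, $J$ and the masses in every dimension.

## 3 The mass dependence of the potential to all orders

We derive Eq. (2.5) by considering all $g$-invariant configurations, with $\xi$ an arbitrary small element of $\mathfrak{so}(2,2)$. We expand in $\xi$ and $\varepsilon_a=Gm_a$ as independent variables, and eliminate every degree of freedom except $n_1$ and $n_2$. Until Section 3.4 the orbits are eccentric.

### 3.1 Eliminating the gravitational field

In de Donder gauge the linearized field operator is $\Delta_L+2(D-1)$, where $\Delta_L$ is the Lichnerowicz operator. It commutes with traces, divergences and gradients. On transverse traceless tensors it gives the massless spin-two equation. On transverse vectors and on scalars it gives wave equations with squared mass $2(D-1)$.

By the standard AdS relations between mass and dimension, the normal modes form towers with lowest frequency $\Delta$ and spin $s$ given by

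$$(\Delta,s)=(D-1,\,2),\qquad (D,\,1),\qquad \Big(\tfrac12\big[D-1+\sqrt{(D+3)^2-16}\,\big],\,0\Big). \tag{3.1}$$

On $O(D-3)$-invariant fields, $z$ coincides with the antipodal map, whose eigenvalue on a whole tower is $(-1)^s\exp(\mp i\pi\Delta)$. This equals $(-1)^{D-1}$ on the first two towers. It differs from one on the third, because that $\Delta$ is irrational. Hence, for even $D$, the operator $z-1$ is invertible on homogeneous solutions.

Write a $g$-invariant source as $\sum_n g^n\mathcal T$, with $\mathcal T$ supported in a finite time interval. In terms of the retarded and advanced Green functions, its field is

$$h=\sum_{n\ge0}g^n\,\mathcal G_{\rm ret}\mathcal T+\sum_{n<0}g^n\,\mathcal G_{\rm adv}\mathcal T+(g-1)^{-1}(\mathcal G_{\rm ret}-\mathcal G_{\rm adv})\mathcal T. \tag{3.2}$$

Indeed, the two sums have finitely many terms at each point, the last term solves the homogeneous equation, and applying $g-1$ to the whole expression gives zero. Moreover,

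$$(g-1)^{-1}=\sum_{n\ge0}(z-1)^{-n-1}\,[z(1-\exp\xi)]^n$$

is a power series in the Lie derivative along $\xi$.

The invariant solution is unique. Equation (3.2) therefore defines a propagator $\mathcal G_\xi$ that is regular in $\xi$, and covariant under isometries when $\xi$ is transformed as well.

The gauge condition holds automatically. By the Bianchi identity, its lowest nonvanishing order would be a $z$-invariant solution of the homogeneous vector equation, and there is none.

For odd $D$, the first two towers have $z=1$, so Eq. (3.2) contains $1/\xi$. These are the resonant modes. To omit them covariantly, we add a mass term $\lambda$ to the operator, expand in $\xi$, and use the propagator

$$\oint_{\lambda=0}\frac{d\lambda}{2\pi i\lambda}\,\mathcal G_\xi(\lambda). \tag{3.3}$$

This removes the eigenvalues close to zero and inverts all the others. It is covariant and regular in $\xi$, and it leaves the field of a static source unchanged. It defines case (c), in which Eq. (2.4) supplies the conserved charges.

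In either case we now sum the tree diagrams. A diagram attached $p$ times to the first worldline and $q$ times to the second contributes to $GS$ a factor $\varepsilon_1^p\varepsilon_2^q$, multiplied by a mass-independent functional that is regular in $\xi$. Trading bare masses for the physical $m_a$ preserves this form.

### 3.2 Eliminating the worldline oscillations

For each body we use global coordinates in which the geodesic $n_a$ is at rest. We put $t=0$ at its closest approach to the other geodesic, a choice that is covariant and unique up to $z$.

A nearby $g$-invariant worldline can be written as

$$\exp(t\xi/\pi)\cdot\big(t,\vec y_a(t)\big),\qquad \vec y_a(t+\pi)=-\vec y_a(t).$$

The frequencies $\omega$ of $\vec y_a$ are odd integers. The modes $\omega=\pm1$ are variations of $n_a$, so we exclude them from $\vec y_a$. On the remaining modes the free quadratic form $m_a(\omega^2-1)$ is invertible.

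Every term of $GS$ that contains $\vec y_a$ is divisible by $\varepsilon_a$. After dividing by this factor, we can solve for $\vec y_a$ as a power series in $\xi,\varepsilon_1,\varepsilon_2$. We are left with an invariant function of $\xi,n_1,n_2$,

$$GF=\varepsilon_1F_1+\varepsilon_2F_2+\varepsilon_1\varepsilon_2B,$$

where $\varepsilon_aF_a$ is the result for body $a$ alone and $B$ is a power series.

Put $\eta_a=[\xi,n_a]$. If $\eta_a=0$, the body at rest is an exact $g$-invariant solution of the one-body problem. Its action is $-m_a$ times the elapsed time, so $F_a=\langle\xi,n_a\rangle$.

For generic such $\xi$, a first-order displacement transverse to the set $\eta_a=0$ is a conjugation of $\xi$. By covariance this is equivalent to a variation of the worldline, under which the action is stationary. The function $\langle\xi,n_a\rangle$ is also unchanged to first order. Therefore

$$F_a=\langle\xi,n_a\rangle+O(\eta_a^2),$$

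and we have shown that

$$GF=\sum_a\varepsilon_a\langle\xi,n_a\rangle+R,\qquad R\in\mathcal K=(\varepsilon_1\eta_1^2,\ \varepsilon_2\eta_2^2,\ \varepsilon_1\varepsilon_2). \tag{3.4}$$

The parentheses denote the ideal of power series with the listed generators, and $\eta_a^2$ stands for any product of two components of $\eta_a$.

### 3.3 A change of variables

We next remove all dependence on $\xi$ from $R$, without ever dividing by a mass.

Since $n_1^\pm$ and $n_2^\pm$ are not parallel, only $\xi=0$ commutes with both $n_1$ and $n_2$. Hence $\xi$ is a linear function of $\eta_1$ and $\eta_2$, with mass-independent coefficients. We take all components in the frame $n_1^\pm,\ n_2^\pm,\ [n_1^\pm,n_2^\pm]$, which makes each step covariant.

Let $R_{N,l}$ be the part of $R$ of total degree $N$ in $(\xi,\varepsilon_1,\varepsilon_2)$ and of degree $l\ge1$ in $\xi$. By Eq. (3.4), $N\ge3$. In the terms proportional to $\varepsilon_1\varepsilon_2$ we express one factor of $\xi$ through $\eta_1$ and $\eta_2$. This gives

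$$R_{N,l}=\varepsilon_1\langle\eta_1,u_1\rangle+\varepsilon_2\langle\eta_2,u_2\rangle,\qquad u_1\in(\eta_1,\varepsilon_2),\quad u_2\in(\eta_2,\varepsilon_1),$$

where $u_a$ has total degree $N-2$ and degree $l-1$ in $\xi$.

Now substitute $n_a\to\exp(\mathrm{ad}\,u_a)\,n_a$. Because $\langle\xi,[u_a,n_a]\rangle=-\langle\eta_a,u_a\rangle$, the first variation of the sum in Eq. (3.4) cancels $R_{N,l}$. The other changes are of two kinds:

- The first variation of the degree-two part of $R$, which is $\varepsilon_1\varepsilon_2$ times a function of $n_1,n_2$. It has total degree $N$ but only degree $l-1$ in $\xi$.
- Terms of total degree greater than $N$.

All of them lie in $\mathcal K$. For body 1 this follows because $\eta_1$ changes by an element of $(\eta_1,\varepsilon_2)$ and $\varepsilon_1(\eta_1,\varepsilon_2)^2\subset\mathcal K$. The same holds for body 2.

We can therefore lower $l$ to zero at fixed $N$ in finitely many steps, and then pass to $N+1$. The final remainder is an invariant element of $\mathcal K$ that does not depend on $\xi$. It must be $\varepsilon_1\varepsilon_2$ times a series in $\varepsilon_a$ whose coefficients depend on the two invariants of the pair of geodesics:

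$$F=\langle\xi,\,m_1n_1+m_2n_2\rangle+\pi Gm_1m_2\,W(n_1^+\!\cdot n_2^+,\ n_1^-\!\cdot n_2^-;\ \varepsilon_1,\varepsilon_2). \tag{3.5}$$

The change of variables is formally invertible, so it preserves both $F$ and $\partial F/\partial\xi$ at stationary points. Equation (2.4) now gives, exactly,

$$Q=m_1n_1+m_2n_2,\qquad V=Gm_1m_2W.$$

Squaring $Q^\pm$ shows that $n_1^\pm\cdot n_2^\pm$ are the quantities $\sigma_\pm$ of Eq. (2.2).

A stationary point exists for every pair $n_1,n_2$. Indeed, Eq. (3.5) depends on them only through $Q$, and is stationary for $\xi=-\pi\,\partial V/\partial Q$. Finally, relabelling the bodies changes neither $V$ nor $\sigma_\pm$, so $W$ is symmetric. This establishes Eq. (2.5) in cases (a) and (c).

### 3.4 Circular orbits

A circular solution is invariant under a helical Killing vector. We normalize it as $X=K+\xi/\pi$, with $K=\partial_t+\partial_\varphi\in\mathfrak{sl}_2^-$ and $\xi\in\mathfrak{sl}_2^+$, so that $g=\exp(\pi X)$. We repeat the argument on $X$-invariant configurations.

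In Eq. (3.2) the sums become integrals along the flow, and $(g-1)^{-1}$ becomes $X^{-1}$. A normal mode with frequency $\omega$ and azimuthal number $m$ obeys

$$|\omega-m|\ge\Delta-s\ge D-3.$$

Thus $K$ is invertible on homogeneous solutions for every $D\ge4$. Since $K$ commutes with $\xi$, the operator $X^{-1}$ is a power series in $\xi$, and no mode has to be omitted.

The free worldlines are orbits of $K$, labelled by $n_a^+$ alone. We parametrize the interacting worldlines as the orbits of $X$ through the ends of a common perpendicular of the two geodesics. There are no oscillations to eliminate.

The rest of Sections 3.2 and 3.3 applies within $\mathfrak{sl}_2^+$ and gives Eq. (2.5), with $W$ depending on $\sigma_+$ only. That circular-orbit energies are naturally functions of $(E+J)^2$ is familiar as reciprocity [17]. Equation (2.5) adds their dependence on the masses.

## 4 From geodesics to the 2PM potential

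By the symmetry of $W$, the coefficient of $G^n$ in $V$ is $m_1m_2M^{n-1}$ times a polynomial in $\mu/M$ of degree at most $\lfloor(n-1)/2\rfloor$. For $n=1,2$ the polynomial is constant. This proves the form (2.6), with functions $w_1,w_2$ that do not depend on the masses.

To find them, let $m_1\to0$ with $E=m_2+m_1e$ and $J=m_1j$, so that $\sigma_\pm\to e\pm j$. The heavy body is at rest, and its static field is the Schwarzschild–AdS metric in all three cases. The light body follows a geodesic of that metric, with radial action $m_1\,\iota(e,j)$, where

$$\iota(e,j)=\frac1{2\pi}\oint\frac{dr}{f}\sqrt{e^2-f\Big(1+\frac{j^2}{r^2}\Big)},\qquad f=1+r^2-\frac{\alpha}{r^k}. \tag{4.1}$$

Comparison with Eq. (2.3) gives

$$\alpha w_1+\alpha^2w_2+O(\alpha^3)=e-1-j-2\iota(e,j). \tag{4.2}$$

Expansions of this test-body integral have been studied in Ref. [9]. We carry out the expansion for general $D$ in Appendix A, with the results (2.7) and (2.8).

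In case (b) we have $I=0$, so $\sigma_-=1+V/\mu+O(G^2)$ and $\sigma_+=\sigma_-+2j$. Through order $\alpha^2$, both the true $V/\mu$ and the solution of Eq. (2.6) are then functions of $j$ and $\alpha$ alone. They agree for a test body, and hence for all masses.

Combining Eqs. (2.3), (2.6) and (4.2) gives the kinematical relation for arbitrary masses,

$$I=\mu\,\iota(e,j)-\frac{(E-J-M)^2}{4M}+O(G^3). \tag{4.3}$$

The binary is thus described by a single geodesic around a black hole of mass $M$. The energy map (2.2) is that of Ref. [13], applied separately to $E+J$ and to $E-J$.

Solving for the energy, and writing $V_n=\mu\alpha^nw_n$, we obtain the Hamiltonian

$$H(I,J)=\Big[E+V_1+V_2+V_1\,\partial_EV_1\Big]_{E=M+J+2I}+O(G^3). \tag{4.4}$$

## 5 The deflection angle at finite curvature

The bodies pass each other once per radial period. Define the deflection per passage as $\chi=\Phi-\pi$. From $2\pi\,dI=T\,dE-\Phi\,dJ$ we have $\chi=\pi\,\partial_JV$ and $T=\pi(1-\partial_EV)$. With $w=\alpha w_1+\alpha^2w_2$, this gives through order $G^2$

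$$\chi=\frac\pi M\,(E\,\partial_j+J\,\partial_e)\,w,\qquad T=\pi-\frac\pi M\,(E\,\partial_e+J\,\partial_j)\,w. \tag{5.1}$$

### 5.1 The flat-space limit

The radius is restored by $J\to J/L$ and $\alpha\to\alpha/L^k$. The limit $L\to\infty$ is therefore $j\to0$ at fixed $\alpha/j^k$. In this limit $e$ becomes the relative Lorentz factor. With $p=\sqrt{e^2-1}$, the impact parameter is $b=j/p$.

Inserting Eqs. (A.3) and (A.4) into Eq. (5.1), we find

$$\begin{aligned}\chi\to{}&\frac{4GE\,\Gamma(\frac{k+1}2)}{\pi^{(k-1)/2}\,p^2\,b^k}\Big(e^2-\frac1{k+1}\Big)\\&+\frac{2G^2EM\,\Gamma(k+\frac12)\,\Gamma^2(\frac k2)}{\pi^{k-1/2}\,\Gamma(k)\,p^2\,b^{2k}}\left[4e^2-\frac{4+kp^2}{(k+1)^2}+\frac{4(k-1)}{p^2}\Big(e^2-\frac1{k+1}\Big)^2\right].\end{aligned} \tag{5.2}$$

Here we used $e^2-p^2=1$, by which the square bracket equals

$$\frac{k\,[\,3p^4+12k\,e^2p^2+4k(k-1)\,e^4\,]}{(k+1)^2p^2}.$$

Equation (5.2) is the angle of Refs. [3,4]. The first two terms in the bracket are their triangle contribution, and the third is their box contribution. (The final formula of Ref. [4] prints $\Gamma(D/2)$ in the term of order $G$. Its preceding equations give $\Gamma(\frac{D-2}{2})$, as found here.) Since the angle determines the isotropic potential, Eq. (2.6) contains the 2PM dynamics of Ref. [4] as a limit.

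### 5.2 Resonant modes and the exact solution in three dimensions

Three dimensions provide a test at finite curvature and arbitrary mass ratio. Put $\tau=E-J$. The classical limit of the exact spectrum of Ref. [10] is

$$\sqrt{1-8G\tau}=\sqrt{1-8Gm_1}+\sqrt{1-8Gm_2}-1-8GI,$$

which gives

$$V_{\rm exact}=-2G(\tau^2-m_1^2-m_2^2)-8G^2(\tau^3-m_1^3-m_2^3)+O(G^3).$$

The term $\tau^3$ is not of the form (2.5). The restriction in case (c) therefore cannot be dropped in general.

At $k=0$ our formulae give $\alpha=8GM$, $w_1=-\sigma_-/2$ and $w_2=-3\sigma_-/8$. The terms of order $G$ agree, and

$$V-V_{\rm exact}=4G^2(\tau-M)^2(2\tau+M)+O(G^3). \tag{5.3}$$

This difference should be the effect of the resonant modes, which here are boundary gravitons. We can compute that effect independently.

The exact solution has a constant boundary stress tensor. In case (c), the stress tensor at leading order is instead the sum of those of two free bodies. This configuration is an exact solution dressed with boundary gravitons, of some total level $\mathcal N$ in the minus sector.

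The gravitons add $\mathcal N$ to $I$ and nothing to the interaction energy. Since $\partial_IV_{\rm exact}=-8G\tau+O(G^2)$, we should find

$$V(I)=V_{\rm exact}(I-\mathcal N)=V_{\rm exact}(I)+8G\tau\,\mathcal N+O(G^3).$$

Appendix B gives

$$\mathcal N=\frac{G\,(\tau-M)^2(2\tau+M)}{2\tau}. \tag{5.4}$$

This reproduces Eq. (5.3) for all masses and velocities.

## 6 Closed forms in special cases

For $D=4$, Eq. (2.8) gives

$$w_2=-\frac{15e^2+15j^2-3}{16j}+\frac{15e}{8}=-\frac{3\,(5\sigma_-^2-1)}{16\,j}.$$

Restoring $L$, the complete 2PM potential in AdS$_4$ is

$$V_2=-\frac{3G^2m_1^2m_2^2\,(m_1+m_2)}{4EJL}\,(5\sigma_-^2-1),\qquad \sigma_-=\frac{(E-J/L)^2-m_1^2-m_2^2}{2m_1m_2}. \tag{6.1}$$

Westpfahl's polynomial thus survives at any curvature, with $E$ replaced by $E-J/L$ in its argument.

For $D=5$, the same residue calculation gives the non-resonant potential through

$$w_1=-\frac{3\sigma_-^2-1}{4j},\qquad w_2=-\frac{35\sigma_-^4-30\sigma_-^2+3+20\,j\,\sigma_-(7\sigma_-^2-3)}{64\,j^3}. \tag{6.2}$$

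Circular orbits are elementary in every dimension. For a circular geodesic, $e^2$ is the local minimum of $f\,(1+j^2/r^2)$ near $r^2=j$. Expanding this minimum to second order, and using Section 4, gives

$$\frac V\mu=-\frac\alpha2\,j^{-k/2}-\frac{\alpha^2}{32}\,j^{-k-1}\big[k^2+(k+2)^2j\big]+O(G^3).$$

For the binary, $j=j_0+JV/(m_1m_2)$ with $j_0=J(J+M)/(m_1m_2)$. Iterating once, we find

$$E=M+J-\frac{\mu\alpha}{2\,j_0^{k/2}}-\frac{\mu\alpha^2}{32\,j_0^{k+1}}\Big[k^2+(k+2)^2j_0+\frac{4kJ}{M}\Big]+O(G^3). \tag{6.3}$$

This holds in the complete theory for every $D\ge4$. Holographically, it gives the leading double-twist trajectory of two heavy scalars through double graviton exchange, with the spin and both dimensions large and in arbitrary ratios.

## 7 Conclusions

We have extended the $D$-dimensional 2PM potential and deflection angle from flat space to AdS space of any radius. The all-order relation (2.5) also shows that the orders $G^3$ and $G^4$ in AdS require only the first correction in the mass ratio.

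The advance is in the curvature dependence, and we have not raised the PM order in flat space. For eccentric orbits in odd $D\ge5$, power counting suggests that the resonant modes contribute at order $G^2$, as they do in $D=3$. We have not computed that contribution. Our argument uses the periodicity of AdS geodesics, so a positive cosmological constant would need a separate treatment.

## Appendix A: The radial integrals

We keep the contour in Eq. (4.1) away from the turning points and expand under the integral. Let $x=r^2$, and let $q(f)$ be the integrand. At $f=1+x$ the radicand is $P/x$, and

$$q'=-\frac{e^2x+P}{2(1+x)^2\sqrt{xP}},\qquad q''=\frac{3P^2+6e^2xP-e^4x^2}{4(1+x)^3\sqrt x\,P^{3/2}}.$$

With $\delta f=-\alpha x^{-k/2}$, the first order of Eq. (4.2) is Eq. (2.7). The second order is

$$w_2=-\frac1{8\pi}\,\mathrm{Pf}\!\int_{x_-}^{x_+}\frac{3P^2+6e^2xP-e^4x^2}{x^{k+1}(1+x)^3P^{3/2}}\,dx, \tag{A.1}$$

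where the finite part is defined by the contour.

For a rational function $h$ that vanishes at infinity, deforming the contour gives

$$\frac1\pi\,\mathrm{Pf}\!\int_{x_-}^{x_+}\frac{h\,dx}{\sqrt P}=\sum_{\text{poles off the cut}}\mathrm{Res}\,\frac hY. \tag{A.2}$$

Since $Y(0)=j$ and $Y(-1)=e$, the same deformation at $\alpha=0$, now including the pole at infinity, gives $2\iota=e-1-j$. This agrees with Eq. (4.2).

In Eq. (A.1), the pole at $x=0$ gives the first term of Eq. (2.8). The pole at $x=-1$ is easiest to treat before expanding in $\alpha$. The radicand equals $e^2$ wherever $f=0$, so this pole contributes $e\,\mathrm{Res}\,[(-x)^{-1/2}/f]$ to $2\iota$. The coefficient of $\alpha^2$ in this contribution is

$$(-1)^k\,e\;\mathrm{Res}_{x=-1}\frac{(-x)^{-k-1/2}}{(1+x)^3}=(-1)^k\,\frac{(2k+1)(2k+3)}8\,e.$$

With the sign in Eq. (4.2), this is the second term of Eq. (2.8).

As $j\to0$, the derivative $\partial_jw_1$ is dominated by $x=O(j^2)$. Setting $x=b^2+y^2$, we have $P\simeq p^2y^2$ and

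$$w_1\simeq-\frac1{\pi p}\int_0^\infty dy\,\frac{e^2x+p^2y^2}{x^{k/2+1}}.$$

For $k=1$ the divergence at large $y$ does not depend on $b$, so it drops out of the derivative. The integrals are Beta functions, and

$$\partial_jw_1\simeq\frac{\Gamma(\frac{k+1}2)}{\sqrt\pi\,k\,\Gamma(\frac k2)}\;\frac{(k+1)e^2-1}{p^2\,b^k}. \tag{A.3}$$

In Eq. (2.8), the most singular term follows from replacing $Y$ by $j\,(1-x/b^2)^{1/2}$ and $1+x$ by $1$. Let $C=\Gamma(k-\frac12)/[\sqrt\pi\,\Gamma(k)]$. The three binomial coefficients needed are

$$[u^k](1-u)^{1/2}=-\frac C{2k},\qquad [u^{k-1}](1-u)^{-1/2}=C,\qquad [u^{k-2}](1-u)^{-3/2}=2(k-1)C.$$

They give

$$\partial_jw_2\simeq\frac{\Gamma(k+\frac12)}{8\sqrt\pi\,k!}\;\frac{3p^4+12k\,e^2p^2+4k(k-1)\,e^4}{p^4\,b^{2k}}. \tag{A.4}$$

## Appendix B: The level of the boundary gravitons

In the center-of-mass frame, let $\rho_a$ be the signed rapidity of $n_a^-$. Then $\sum_a m_a\sinh\rho_a=0$ and $\sum_a m_a\cosh\rho_a=\tau$. Write $c_a=\cosh\rho_a$ and $t_a=\tanh(\rho_a/2)$.

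The chiral stress tensor of a body at rest is the constant $m_a/2$. A boost multiplies it by the square of the Poisson kernel $\sum_n t_a^{|n|}\exp(in\theta)$. The total Fourier modes are therefore

$$L_n=\frac12\sum_am_a\,t_a^n\,(n+c_a),\qquad n\ge0.$$

With the central charge $3/(2G)$ [18], a mode with $n\ge2$ has occupation number $8G L_n^2/(n^3-n)$. Hence

$$\mathcal N=8G\sum_{n\ge2}\frac{L_n^2}{n^2-1}.$$

Put $y=t_at_b$ and use partial fractions. The logarithms cancel because $t_a^2=(c_a-1)/(c_a+1)$, leaving

$$\sum_{n\ge2}y^n\,\frac{(n+c_a)(n+c_b)}{n^2-1}=\frac{y^2}{1-y}+\frac{(c_a-1)(c_b-1)(2+y)}4.$$

The center-of-mass condition is solved by $t_1=u$, $t_2=-v$ and $m_a=\kappa(1-t_a^2)/(2|t_a|)$, with $u,v,\kappa>0$. Then $\tau-M=\kappa(u+v)$ and $M/\tau=(1-uv)/(1+uv)$. Summing over $a$ and $b$ gives

$$\mathcal N=2G\kappa^2(u+v)^2\left[\frac12+\frac{1-uv}{4(1+uv)}\right],$$

which is Eq. (5.4).
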